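\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vv}{v}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cp}{Cap}

\begin{document}
\title{An asymptotic formula for the number of colorings of an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of proper $q$-colorings of every graph $G$ with $n$ nodes and maximum degree less than $q$, up to a factor $e^{o(n)}$ as $q\to\infty$. It is $e^{-n}\inf_{z>0}I_G(z)^q/\prod_v z_v$, where $I_G$ is the multivariate independence polynomial. This follows from an asymptotic van der Waerden--Br\`egman theorem for partitions of a set into faces of arbitrary simplicial complexes, which needs no stability, correlation decay or codegree assumption. Versions with fewer colors than the maximum degree are also proved.

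We apply the formula to graph sequences that converge in the sense of Frenkel, with degree bound $d\to\infty$ and $q\sim\xi d$ colors. The normalized number of colorings converges whenever $\xi>1+1/e$. For dense sequences and for sequences of large essential girth, it converges as soon as $q$ exceeds the maximum degree, and we compute the limit.
\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{Notations and terminology.}
A graph $G$ is finite and simple. Its node set is $V$, its order is $n=\vv(G)$, its maximum degree is $\Delta=\Delta(G)$, and $\ch(G,q)$ is the number of its proper $q$-colorings. The closed neighborhood of $v$ is $N[v]$. A \emph{complex} is a nonempty family of subsets of $V$, called faces, that is closed under taking subsets.

We write $[q]=\{1,\dots,q\}$ and $x^+=\max(x,0)$. Logarithms are natural and $H$ is Shannon entropy. The average of a function $a$ on $V$ is $\langle a\rangle$. In Sections~\ref{cap}--\ref{proper}, the constants in the $O$ are absolute.

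\section{Capacity and the number of colorings}\label{cap}

Ab\'ert and Hubai~\cite{AH} used the roots of the chromatic polynomial to show that the normalized number of colorings converges along convergent sequences of bounded degree graphs. Their method was extended to dense graphs in~\cite{CFHH}, and to all densities by Frenkel~\cite{F}. It requires $q$ to lie outside a disc that contains all the roots, whence the threshold $8\Delta$ in these papers. We shall count colorings without reference to the roots.

\begin{Def}
The \emph{face polynomial} of a complex $\mathcal F$ is
\[I(z)=\sum_{S\in\mathcal F}\prod_{v\in S}z_v .\]
For \emph{activities} $z\in(0,\infty)^V$, the \emph{hard-core distribution} gives the face $S$ probability $\prod_{v\in S}z_v/I(z)$. The face polynomial of the complex of independent sets of $G$ is $I_G$. For real $q>0$, the \emph{capacity} is
\[\cp(G,q)=\inf_{z\in(0,\infty)^V}\frac{I_G(z)^q}{\prod_v z_v},\qquad\text{and we put}\quad \Phi(G,q)=\log\cp(G,q)-n .\]
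\end{Def}

In the variables $\log z_v$, the logarithm of this fraction is convex. For integral $q$, the coefficient of $\prod_vz_v$ in $I_G^q$ is $\ch(G,q)$, so $\ch(G,q)\le\cp(G,q)$. Our main result says that the loss in this trivial bound is essentially the same for all graphs.

\begin{Th}\label{main}
For every graph $G$ and every integer $q\ge\max(\Delta+1,2)$, we have
\[\log\ch(G,q)=\Phi(G,q)+O\left(nq^{-1/5}\log q\right).\]
\end{Th}

\begin{Ex}\label{clique}
For $G=K_q$ we have $I_G=1+\sum z_v$, whence $\cp(G,q)=q^q$, while $\ch(G,q)=q!$. Thus $e^{-n}$ is the factor that appears in the van der Waerden bound for permanents. Disjoint unions of copies of $K_q$ show that the error term cannot be of smaller order than $nq^{-1}\log q$.
\end{Ex}

For homogeneous real stable polynomials, Gurvits~\cite{Gu} proved that the coefficient of $\prod z_v$ is at least $e^{-n}$ times the capacity. Independence polynomials are in general not stable. The closest counting results are those of Cuckler and Kahn~\cite{CK} and of Kwan, Safavi and Wang~\cite{KSW}, who express the number of perfect matchings of a dense graph or hypergraph through the maximum entropy of a fractional matching. There, the parts of the partition have bounded size. Our color classes can be arbitrarily large, and their distribution can have long range correlations. The use of hard-core distributions with prescribed marginals to construct colorings goes back to Kahn~\cite{K}, whose argument relies on the approximate independence enjoyed by random matchings.

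Theorem~\ref{main} is deduced in Section~\ref{proper} from a theorem on arbitrary complexes, proved in Section~\ref{faces}. Convergent sequences are treated in Section~\ref{conv}. We first collect the facts about capacity that we need.

\subsection{The optimal activities}
Let $X$ have the hard-core distribution on the independent sets of $G$, and put
\begin{equation}\label{y}
y_z(v)=\frac{\partial\log I_G}{\partial z_v}(z)=\PP(X\cap N[v]=\emptyset),\qquad\text{so that}\quad \PP(v\in X)=z_vy_z(v).
\end{equation}
By convexity, $z$ attains the infimum defining $\cp(G,q)$ if and only if $\PP(v\in X)=1/q$ for all $v$. We then call $z$ \emph{optimal} for $q$. Optimal activities are at least $1/q$.

\begin{Lemma}\label{act}
\begin{itemize}
\item[(a)] If $q>\Delta+1$, then an optimal $z$ exists, and $z_v\le1/(q-\Delta-1)$ for all $v$.
\item[(b)] If $z$ is optimal for $q$ and all $z_v\le\zeta$, then $\log I_G(z)\le(n/q)\log(eq\zeta)$.
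\item[(c)] If $q\ge\Delta+1$ and $0<\epsilon\le1$, then
\[0\le\Phi(G,(1+\epsilon)q)-\Phi(G,q)\le n\epsilon\,(2+\log(2/\epsilon)).\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Since $G$ has a proper $(\Delta+1)$-coloring, $I_G(z)^{\Delta+1}\ge\prod(1+z_v)$. Hence $I_G(z)^q/\prod z_v\to\infty$ as $\max|\log z_v|\to\infty$, and the infimum is attained. At an optimal $z$, the union bound gives $y_z(v)\ge1-(\Delta+1)/q$. Now use \eqref{y}.

\medskip
(b) Let $m(s)$ be the expected size of $X$ for the activities $sz$. It is nondecreasing in $s$, and $m(s)\le sn\zeta$. Thus
\[\log I_G(z)=\int_0^1m(s)\frac{\mathrm ds}s\le\int_0^1\min(sn\zeta,n/q)\frac{\mathrm ds}s=\frac nq\log(eq\zeta).\]

\medskip
(c) The function $r\mapsto\Phi(G,r)$ is an infimum of nondecreasing affine functions, and is finite for $r\ge\Delta+1$. So it is nondecreasing, concave and right-continuous there. If $z$ is optimal for $r>q$, then $\log I_G(z)$ is a supergradient at $r$. By (a) and (b), the difference in question is at most
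\[\int_q^{(1+\epsilon)q}\frac nr\log\frac{er}{r-q}\,\mathrm dr\le n\int_0^\epsilon\log\frac{2e}x\,\mathrm dx=n\epsilon\,(2+\log(2/\epsilon)).\qedhere\]
\end{proof}

\section{Partitions into faces}\label{faces}

In this section there is no graph. Every color has its own complex, and points may be left uncolored.

\begin{Def}
Let $\mathcal F_1,\dots,\mathcal F_q$ be complexes on an $n$-element set $V$, with face polynomials $I_1,\dots,I_q$. A \emph{partial coloring} is a map $\sigma:V\to\{0,1,\dots,q\}$ such that $\sigma^{-1}(c)\in\mathcal F_c$ for all $c\in[q]$. For $h>0$, let
\[Z_h=\sum_\sigma h^{|\sigma^{-1}(0)|},\qquad
\Phi_h=\inf_{z\in(0,\infty)^V}\left(\sum_{c=1}^q\log I_c(z)+\sum_v(hz_v-\log z_v)\right)-n,\]
where $\sigma$ runs over the partial colorings.
\end{Def}

Thus $Z_h$ is the coefficient of $\prod z_v$ in $e^{h\sum z_v}\prod I_c(z)$, and $e^{\Phi_h}$ is $e^{-n}$ times the capacity of this function.

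\begin{Th}\label{general}
For arbitrary complexes $\mathcal F_1,\dots,\mathcal F_q$ and any $h\ge8$, we have
\[\Phi_h-2nh^{-1/3}\log(4qh)\le\log Z_h\le\Phi_h+\frac nh .\]
\end{Th}

Both errors are $o(n)$ as soon as $h/\log^3(2q)\to\infty$. The theorem applies, for example, to list colorings of graphs and hypergraphs, whatever their degrees.

Fix a linear order on $V$. For a random subset $X$ of $V$, define the random variables
\[\pi^X(v)=\PP\left(v\in X\mid X\cap\{w:w<v\}\right).\]
We have $\E\pi^X(v)=\PP(v\in X)$. If $X$ has a hard-core distribution, then $\pi^X(v)\le z_v$, because deleting $v$ from a face leaves a face. We shall also use the Gibbs variational principle: every random face $X$ satisfies
\begin{equation}\label{gibbs}
H(X)\le\log I(z)-\sum_v\PP(v\in X)\log z_v,
\end{equation}
with equality for the hard-core distribution with activities $z$.

\subsection{The upper bound}
The argument is related to Radhakrishnan's entropy proof~\cite{R} of Br\`egman's theorem.

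\begin{proof}[Proof of the upper bound in Theorem~\ref{general}]
Choose a partial coloring $\sigma$ with probability $h^{|\sigma^{-1}(0)|}/Z_h$. Put $u_v=\PP(\sigma(v)\ne0)$, so that
\[\log Z_h=H(\sigma)+\sum_v(1-u_v)\log h.\]
For $c\in[q]$, let $X_c=\sigma^{-1}(c)$ and $\pi_c=\pi^{X_c}$. Let $\pi_0(v)=1-u_v$. Uncoloring a point multiplies the weight by $h$, so $\pi_c(v)\le1/h$ for $c\in[q]$.

The numbers $\pi_0(v),\dots,\pi_q(v)$ are determined by the restriction $\sigma_{<v}$ of $\sigma$ to the points before $v$, and their sum has expectation $1$. The inequality $\log x\le x-1$ therefore gives
\[H(\sigma(v)\mid\sigma_{<v})\le-\E\log\pi_{\sigma(v)}(v)=-\sum_{c=0}^q\E\,\pi_c(v)\log\pi_c(v).\]
On the other hand, $-(1-x)\log(1-x)\ge x(1-x)$, so the chain rule yields
\[H(X_c)\ge\sum_v\E\bigl(-\pi_c(v)\log\pi_c(v)+(1-1/h)\pi_c(v)\bigr)\qquad(c\in[q]).\]
Comparing the two, we get
\[H(\sigma)\le\sum_{c=1}^qH(X_c)-\sum_v\bigl(u_v+(1-u_v)\log(1-u_v)\bigr)+\frac nh .\]
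By \eqref{gibbs}, it follows for every $z$ that
\[\log Z_h\le\sum_c\log I_c(z)+\sum_v\left((1-u_v)\log\frac{hz_v}{1-u_v}-u_v-\log z_v\right)+\frac nh .\]
The first term in the bracket is at most $hz_v-(1-u_v)$. Take the infimum over $z$.
\end{proof}

\subsection{A coupling}
For the lower bound, we wish to couple $q$ random faces so that they become almost disjoint, and to lose only about one unit of entropy per point. We split the colors into groups, and assign the points to the groups independently at random. Within a group, the faces stay exactly independent. The law of large numbers then allows their union to be steered, point by point, towards the set assigned to that group.

\begin{Lemma}\label{coupling}
Let $X'_1,\dots,X'_q$ be independent random faces of $\mathcal F_1,\dots,\mathcal F_q$. Let $m\ge1$ be an integer, and let $\beta_1,\dots,\beta_q$ be independent bits with mean $1/m$, independent of the faces. Put
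\[u_v=\sum_c\PP(v\in X'_c),\qquad S_v=\sum_c\beta_c\,\pi^{X'_c}(v).\]
Let $0\le a_v\le\min(1,u_v)$ and
\[\delta_v=m\,\E\left(\frac{a_v}m-\left(1-e^{-S_v}\right)\right)^+ .\]
Assume that $u_v-a_v+\delta_v\le\delta$ for all $v$, where $0<\delta\le1$. Then there is a random partial coloring $\sigma$ such that $a_v-\delta_v\le\PP(\sigma(v)\ne0)\le a_v$ for all $v$, and
\[H(\sigma)\ge\sum_cH(X'_c)-\sum_v\bigl(a_v+(1-a_v)\log(1-a_v)\bigr)-\delta n\log\frac{e^2qm}{\delta^2}.\]
\end{Lemma}

\begin{proof}
Let $g:[q]\to[m]$ be a uniform random map; its fibers are the \emph{groups}. Independently of $g$ and of each other, choose labels $\ell(v)\in\{0,\dots,m\}$ with $\PP(\ell(v)=j)=a_v/m$ for $j\in[m]$. Let $B_j=\ell^{-1}(j)$.

For each $j\in[m]$, we generate a tuple of sets $X^{(j)}=(X_c:g(c)=j)$, using only $g$, $B_j$, and fresh randomness private to $j$. We go through $V$ in order. On reaching $v$, let $\pi_c$ be the value that $\pi^{X'_c}(v)$ takes on the part of $X_c$ generated so far. Consider a vector of independent bits with means $\pi_c$, where $g(c)=j$. It is nonzero with probability
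\[r=1-\prod_{g(c)=j}(1-\pi_c)\ge1-\exp\Bigl(-\sum_{g(c)=j}\pi_c\Bigr).\]
Couple it with a single bit of mean $a_v/m$, so that both are nonzero with probability $\min(a_v/m,r)$. Now draw $(\one_{v\in X_c}:g(c)=j)$ from the conditional law of the vector, given that the single bit equals $\one_{v\in B_j}$.

The indicator $\one_{v\in B_j}$ has mean $a_v/m$. It is independent of $g$ and of all the earlier steps in group $j$. So, given $g$ and these steps, the new bits are independent with means $\pi_c$. Consequently, given $g$, the sets within any one group are independent, and $X_c$ has the law of $X'_c$. Different groups are dependent through $\ell$.

Let $\sigma(v)$ be the least $c$ with $g(c)=\ell(v)$ and $v\in X_c$, and let $\sigma(v)=0$ if there is no such $c$. As $\sigma^{-1}(c)\subseteq X_c$, this is a partial coloring. For each $j$, the sum $\sum_{g(c)=j}\pi_c$ at the point $v$ has the law of $S_v$. Summing $\E\min(a_v/m,r)$ over $j$ gives the claimed bounds on $\PP(\sigma(v)\ne0)$.

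Write $X=(X_1,\dots,X_q)$. Given $g$ and $\ell$, the tuples $X^{(j)}$ are independent, and the law of $X^{(j)}$ depends only on $g$ and $B_j$. Hence
\begin{align*}
H(X,\ell\mid g)&=H(\ell)+\sum_{j=1}^mH\bigl(X^{(j)}\mid g,B_j\bigr)\\
&\ge H(\ell)+\sum_{j=1}^m\Bigl(H\bigl(X^{(j)}\mid g\bigr)-H(B_j)\Bigr).
\end{align*}
Here $\sum_jH(X^{(j)}\mid g)=\sum_cH(X'_c)$, and
\[H(\ell)=\sum_v\Bigl(a_v\log\frac m{a_v}-(1-a_v)\log(1-a_v)\Bigr),\qquad\sum_jH(B_j)\le\sum_va_v\log\frac{em}{a_v}.\]
Therefore
\begin{equation}\label{joint}
H(X,\ell\mid g)\ge\sum_cH(X'_c)-\sum_v\bigl(a_v+(1-a_v)\log(1-a_v)\bigr).
\end{equation}

The pair $(X,\ell)$ can be recovered from $g$, $\sigma$, and the sets
\[Y=\{(c,v):v\in X_c,\ \sigma(v)\ne c\},\qquad Y'=\{(j,v):v\in B_j,\ \sigma(v)=0\},\]
which are subsets of $[q]\times V$ and $[m]\times V$, respectively. Their expected sizes are $\sum_v(u_v-\PP(\sigma(v)\ne0))$ and $\sum_v(a_v-\PP(\sigma(v)\ne0))$, and both are at most $\delta n$. A random subset of an $N$-element set with expected size at most $k\le N$ has entropy at most $k\log(eN/k)$. Thus
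\[H(X,\ell\mid g)\le H(\sigma)+\delta n\log\frac{eq}\delta+\delta n\log\frac{em}\delta .\]
Together with \eqref{joint}, this proves the Lemma.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{general}]
Since $I_c\ge1$, the infimum defining $\Phi_h$ is attained at some $z$. Let $X'_c$ have the hard-core distribution on $\mathcal F_c$ with these activities. Stationarity of $z$ means that
\[u_v+hz_v=1\qquad(v\in V).\]
In particular, $u_v\le1$ and $\pi^{X'_c}(v)\le z_v\le1/h$.

We use Lemma~\ref{coupling} with $a_v=u_v$ and $m=\lceil h^{1/3}\rceil\le2h^{1/3}$. The variable $S_v$ is a sum of independent terms in $[0,1/h]$. Its mean is $u_v/m$, so its variance is at most $1/(mh)$. As $1-e^{-x}\ge x-x^2/2$, we get
\[\delta_v\le\frac m2\left(\E|S_v-\E S_v|+\E S_v^2\right)\le\frac12\left(\sqrt{\frac mh}+\frac1m+\frac1h\right)\le2h^{-1/3}.\]
So we may take $\delta=2h^{-1/3}\le1$, and then $e^2qm/\delta^2\le4qh$.

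Every random partial coloring satisfies $\log Z_h\ge H(\sigma)+\E|\sigma^{-1}(0)|\log h$. For the one given by the Lemma, $\PP(\sigma(v)=0)\ge1-u_v=hz_v$. Using equality in \eqref{gibbs}, we obtain
\begin{align*}
\log Z_h+\delta n\log(4qh)
&\ge\sum_c\log I_c(z)-\sum_v\left(u_v\log z_v+u_v+(1-u_v)\log\frac{1-u_v}h\right)\\
&=\sum_c\log I_c(z)-\sum_v(\log z_v+1-hz_v)=\Phi_h.\qedhere
\end{align*}
\end{proof}

\section{Proper colorings}\label{proper}

From now on, each $\mathcal F_c$ is the complex of independent sets of $G$. Then
\[Z_h=\sum_{S\subseteq V}h^{|S|}\ch(G-S,q)\ge\ch(G,q).\]
This is a form of the two-variable chromatic polynomial of~\cite{DPT}. Our task is to get rid of the uncolored nodes.

\subsection{More colors than the maximum degree}
We use greedy coloring in a random order, as in Csikv\'ari's lower bound for regular graphs, see~\cite{Z}.

\begin{Lemma}\label{extend}
If $q\ge\Delta+1$, $0<\epsilon\le1$ and $S\subseteq V$, then
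\[\ch(G,q)\ge(\epsilon/e)^{\epsilon n}(\epsilon q)^{|S|}\ch(G-S,q).\]
\end{Lemma}

\begin{proof}
Give the nodes independent uniform labels $\tau_v\in[0,1]$, and let $W=S\cup\{v:\tau_v<\epsilon\}$. We have $\ch(G-W,q)\ge q^{-|W\setminus S|}\ch(G-S,q)$. Extend a coloring of $G-W$ to the nodes of $W$ in decreasing order of their labels. When $v$ is colored, its neighbors with labels below $x=\min(\tau_v,\epsilon)$ are still uncolored. If there are $K_v$ such neighbors, then $v$ has at least $A_v=q-\deg v+K_v$ choices. Hence
\[\log\frac{\ch(G,q)}{\ch(G-S,q)}\ge\sum_{v\in S}\log A_v+\sum_{v\notin S}\one_{\tau_v<\epsilon}\log\frac{A_v}q .\]
Given $\tau_v$, the variable $A_v$ stochastically dominates $1+\mathrm{Bin}(q-1,x)$, whose reciprocal has mean at most $1/(qx)$. By Jensen's inequality, $\E(\log A_v\mid\tau_v)\ge\log(qx)$. So each term of the first sum has expectation at least $\log(\epsilon q)-\epsilon$, and each term of the second has expectation at least $\epsilon\log(\epsilon/e)$. Since $-\epsilon\ge\epsilon\log(\epsilon/e)$, the claim follows.
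\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\epsilon=q^{-1/5}$ and $h=8q^{3/5}$, so that $h/(\epsilon q)=8\epsilon$. By Lemma~\ref{extend},
\[\ch(G,q)\le Z_h\le(e/\epsilon)^{\epsilon n}(1+8\epsilon)^n\ch(G,q).\]
Let $z$ be optimal for $(1+\epsilon)q$. By Lemma~\ref{act}(a), all $z_v\le1/(\epsilon q)$. Substituting this $z$ in the definition of $\Phi_h$, we get
\[\Phi(G,q)\le\Phi_h\le\Phi(G,(1+\epsilon)q)+8\epsilon n.\]
By these inequalities, Theorem~\ref{general} and Lemma~\ref{act}(c), consecutive members of the list $\log\ch(G,q)$, $\log Z_h$, $\Phi_h$, $\Phi(G,q)$ differ by $O(\epsilon n\log q)$.
\end{proof}

\subsection{Fewer colors}
The hypothesis of Theorem~\ref{main} cannot simply be dropped. By \eqref{gibbs}, the capacity is at least $1$ as soon as $q$ reaches the fractional chromatic number, and there need not be any $q$-coloring then. However, the degree bound can be replaced by a bound on the activities.

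\begin{Th}\label{few}
Let $0<\epsilon\le1/3$ and let $q$ be real. Assume that some $z$ is optimal for $q$ and satisfies
\[\max_vz_v\le\frac{\epsilon^3}{108\log(n/\epsilon)}.\]
Then $G$ is colorable with $q'=\lceil(1+\epsilon)q\rceil$ colors, and
\[\log\ch(G,q')=\Phi(G,q)+O(\epsilon n\log q).\]
\end{Th}

For example, if $q\ge\log^2n$ is large and the optimal activities are bounded by a constant times $1/q$, then we may take $\epsilon=q^{-1/7}$, and the error is $o(n)$.

\begin{proof}
Let $\zeta=\max z_v$. As $q\ge1/\zeta\ge\epsilon^{-3}$, we have $q'\le(1+2\epsilon)q$. Theorem~\ref{general}, with $q'$ colors and $h=8/\epsilon$, gives
\[\log\ch(G,q')\le\Phi(G,q)+(q'-q)\log I_G(z)+hn\zeta+n/h.\]
By Lemma~\ref{act}(b), this is the required upper bound.

For the lower bound, apply Lemma~\ref{coupling} to $q'$ hard-core sets with activities $z$, with $a_v=1$ and $m=\lceil2/\epsilon\rceil\le3/\epsilon$. If $S_v\ge(1+\epsilon/2)/m$, then $1-e^{-S_v}\ge1/m$. The variable $S_v$ is a sum of independent terms in $[0,\zeta]$, with mean at least $(1+\epsilon)/m$. By Chernoff's inequality,
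\[\delta_v\le\PP\bigl(S_v<(1-\epsilon/3)\E S_v\bigr)\le\exp\left(-\frac{\epsilon^3}{54\zeta}\right)\le\frac{\epsilon^2}{n^2}.\]
Since $u_v=q'/q$, we may take $\delta=3\epsilon$. By \eqref{gibbs}, each of the $q'$ sets has entropy $q^{-1}\log\cp(G,q)$. So the resulting $\sigma$ satisfies
\[H(\sigma)\ge\Phi(G,q)-O(\epsilon n\log q).\]
The probability $\eta$ that $\sigma$ leaves some node uncolored is at most $\epsilon^2/n<1$, so $\ch(G,q')\ge1$. The indicator of this event has entropy at most $2\sqrt\eta$. Conditioning on it, we get
\[H(\sigma)\le2\sqrt\eta+\log\ch(G,q')+\eta n\log(q'+1),\]
and the lower bound follows.
\end{proof}

\section{Convergence of coloring numbers}\label{conv}

Following~\cite{F}, a pair $(G,d)$ is \emph{admissible} if $d\ge\max(\Delta,1)$. A sequence $(G_k,d_k)$ of such pairs is \emph{convergent} if
\[t(F,G_k,d_k)=\frac{\hom(F,G_k)}{\vv(G_k)\,d_k^{\vv(F)-1}}\]
converges for every connected graph $F$. We shall always have $d_k\to\infty$. In this case, the sequence has \emph{large essential girth} if $t(F,G_k,d_k)\to0$ for every connected $F$ that contains a cycle, see \cite[Section~1]{F}. We write $n_k=\vv(G_k)$.

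\subsection{The dense case}
For a graphon $W$, a function $\zeta$ on $[0,1]$, and $\gamma>0$, put
\begin{gather*}
I_W(\zeta)=\sum_{r=0}^\infty\frac1{r!}\int_{[0,1]^r}\prod_{i<j}(1-W(x_i,x_j))\prod_i\zeta(x_i)\,\mathrm dx,\\
\Psi(W,\gamma)=\inf_\zeta\left(\gamma\log I_W(\zeta)-\int_0^1\log\zeta\right)-1,
\end{gather*}
where $\zeta$ runs over the positive measurable functions with bounded logarithm.

\begin{Th}\label{dense}
Let $G_k$ converge to the graphon $W$, with $n_k\to\infty$. Let $q_k\ge\Delta(G_k)+1$ be integers with $q_k/n_k\to\gamma\in(0,\infty)$. Then
\[\frac{\sqrt[n_k]{\ch(G_k,q_k)}}{n_k}\to e^{\Psi(W,\gamma)}.\]
\end{Th}

For $\gamma>8$, the existence of the limit is \cite[Theorem~1.4]{CFHH}.

\begin{proof}
Let $W_k$ be the stepfunction of $G_k$, with value $1$ on the diagonal squares. We may label the nodes so that $\|W_k-W\|_\square\to0$, see \cite[Theorem~11.59]{L}. If $z_v$ is the integral of $\zeta$ over the interval of the node $v$, then $I_{W_k}(\zeta)=I_{G_k}(z)$. For given $z$, the integral of $\log\zeta$ is largest when $\zeta$ is constant on these intervals. Hence
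\[\Psi(W_k,q/n_k)=\Phi(G_k,q)/n_k-\log n_k\]
for all $q$. By Theorem~\ref{main}, we must show that $\Psi(W_k,q_k/n_k)\to\Psi(W,\gamma)$.

Replacing the factors one at a time, as in the usual counting lemma, we get
\[|I_{W_k}(\zeta)-I_W(\zeta)|\le\|W_k-W\|_\square\sum_r\binom r2\frac{b^r}{r!}\qquad\text{if }0\le\zeta\le b.\]
Applying this to a fixed $\zeta$ gives $\limsup\Psi(W_k,q_k/n_k)\le\Psi(W,\gamma)$. Now let $\epsilon>0$. By Lemma~\ref{act}(a), the infimum in $\Psi(W_k,(1+\epsilon)q_k/n_k)$ is attained by a function $\zeta\le n_k/(\epsilon q_k)$, and these bounds stay bounded. Therefore
\[\liminf\Psi(W_k,(1+\epsilon)q_k/n_k)\ge\Psi(W,\gamma).\]
Let $\epsilon\to0$ and use Lemma~\ref{act}(c).
\end{proof}

\begin{Ex}
If $W$ is the constant $p$, then $I_W(\zeta)$ depends only on $\int\zeta$. So, for the random graph $G=G(n,p)$ and $q\sim\gamma n$ with $\gamma>p$, we have almost surely
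\[\frac{\sqrt[n]{\ch(G,q)}}n\to\inf_{x>0}\frac1{ex}\left(\sum_{r=0}^\infty(1-p)^{\binom r2}\frac{x^r}{r!}\right)^{\gamma}.\]
\end{Ex}

\subsection{Local functions}
Fix $0<\Lambda<e$. For an admissible pair $(G,d)$, we write the activities as $z=x/(d+1)$ with $x\in[0,\Lambda]^V$, and we write $y(x,v)$ for $y_z(v)$. We wish to approximate $y$ by homomorphism densities.

\begin{Def}
For a connected graph $F$ with root $o$, let
\[t_F(x,v)=(d+1)^{1-\vv(F)}\sum_\phi\prod_{i\ne o}x_{\phi(i)},\]
where $\phi:V(F)\to V$ runs over the maps that take $o$ to $v$, and adjacent nodes to adjacent or equal ones. A function $f(x,v)$, defined for all admissible pairs, is a \emph{local function} if it is a limit of linear combinations of the $t_F(x,v)$, uniformly in $G$, $d$, $x$ and $v$. A function $a(v)$ is a \emph{local parameter} if it is such a limit of linear combinations of the $t_F(\one,v)$.
\end{Def}

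Let $x^{v,s}$ arise from $x$ by multiplying the coordinates in $N[v]$ by $s$. Define
\begin{align*}
(Af)(x,v)&=\frac1{d+1}\sum_{w\in N[v]}x_w\int_0^1f(x^{v,s},w)\,\mathrm ds,\\
(A_0f)(x,v)&=\frac1{d+1}\sum_{w\in N[v]}x_wf(x,w).
\end{align*}

\begin{Lemma}\label{local}
\begin{itemize}
\item[(a)] A continuous function of finitely many local functions is a local function. The same holds for local parameters.
\item[(b)] If $f$ is a local function and $a$ is a local parameter with values in $[0,\Lambda]$, then $f(a,\cdot)$ is a local parameter.
\item[(c)] If $a$ is a local parameter, then $\langle a\rangle$ converges along every convergent sequence with $d_k\to\infty$.
\item[(d)] If $f$ is a local function, then so is $Af$. Along a sequence of large essential girth, $\langle|Af-A_0f|(x,\cdot)\rangle\to0$ uniformly in $x$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Each $t_F$ is bounded, and a product $t_Ft_{F'}$ corresponds to gluing $F$ and $F'$ at their roots. Use the Weierstrass approximation theorem.

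\medskip
(b) We may assume that $f=t_F$. On bounded sets, this is Lipschitz in $x$ for the supremum norm, uniformly in $(G,d)$. So we may replace $a$ by a linear combination of functions $t_{F'}(\one,\cdot)$. Expanding the product then attaches copies of the graphs $F'$ to the non-root nodes of $F$.

\medskip
(c) Only $O(nd^{\vv(F)-2})$ of the maps $\phi$, with $v$ arbitrary, fail to be injective. Hence $\langle t_F(\one,\cdot)\rangle=t(F,G,d)+O(1/d)$, with a constant depending on $F$.

\medskip
(d) Both operators have norm at most $\Lambda$ for the supremum norm, so we may assume that $f=t_F$. Substitute $x^{v,s}_u=x_u(1+(s-1)\one_{u\in N[v]})$ and expand. We get
\[At_F=\sum_{J\subseteq V(F)\setminus\{o\}}\frac{(-1)^{|J|}}{|J|+1}\,t_{F_J},\]
where $F_J$ arises from $F$ by adding a new root, joined to $o$ and to $J$. The term with $J=\emptyset$ is $A_0t_F$. Every other $F_J$ contains a cycle, and $0\le t_{F_J}(x,v)\le\Lambda^{\vv(F)}t_{F_J}(\one,v)$. The estimate in (c) finishes the proof.
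\end{proof}

The next lemma is a form of Weitz's correlation decay~\cite{W}. The integral recursion and the square root potential are adapted from Michelen and Perkins~\cite{MP}.

\begin{Lemma}\label{decay}
\begin{itemize}
\item[(a)] The function $y$ is local.
\item[(b)] For each $x$, the equation $y_0=\exp(-A_0y_0)$ has a unique nonnegative solution $y_0(x,\cdot)$. Along a sequence of large essential girth, $\langle|y-y_0|(x,\cdot)\rangle\to0$ uniformly in $x$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $y_z(v)=I_G(z^{v,0})/I_G(z)$. Integrating the derivative of $\log I_G(z^{v,s})$ over $s\in[0,1]$ gives $y=Ty$, where $Tf=\exp(-Af)$.

For $f\ge0$, the value of $\sqrt{Tf}$ at $(x,v)$ is $\exp(-\|\sqrt f\|^2/2)$, where the norm is the $L^2$ norm for a measure of total mass at most $\Lambda$. The function $r\mapsto e^{-r^2/2}$ has Lipschitz constant $e^{-1/2}$. Therefore
\[\sup\left|\sqrt{Tf}-\sqrt{Tf'}\right|\le\sqrt{\Lambda/e}\,\sup\left|\sqrt f-\sqrt{f'}\right|.\]
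So the iterates $T^R1$ tend to $y$ uniformly. They are local by Lemma~\ref{local}(a,d).

\medskip
(b) Fix $x$. The map $T_0f=\exp(-A_0f)$ is a contraction in the same sense. So it has a unique fixed point $y_0$, and $|T_0^Ry-y_0|\le2(\Lambda/e)^{R/2}$. Each node lies in at most $d+1$ closed neighborhoods, whence $\langle|T_0f-T_0f'|\rangle\le\Lambda\langle|f-f'|\rangle$ for $f,f'\ge0$. By Lemma~\ref{local}(d),
\[\langle|y-T_0y|\rangle\le\langle|Ay-A_0y|\rangle\to0.\]
Thus $\langle|y-T_0^Ry|\rangle\to0$ for every fixed $R$, uniformly in $x$. Let $R\to\infty$.
\end{proof}

\subsection{Arbitrary density}

\begin{Th}\label{any}
Let $(G_k,d_k)$ be convergent, with $d_k\to\infty$. Let $q_k$ be integers with $q_k/d_k\to\xi$, where $1+1/e<\xi<\infty$. Then $\sqrt[n_k]{\ch(G_k,q_k)}/q_k$ converges to a positive limit.
\end{Th}

For $\xi\ge8$ this is contained in \cite[Theorem~3.1]{F}, which also covers complex arguments. The root bound of Bencs and Regts~\cite{BR} extends that proof to $\xi>4.25$. Numerical evidence on the roots of $K_{d,d}$ (see \cite[Section~4.1]{CFHH}) indicates that no bound on the moduli of the roots can reach below $1.59$, whereas $1+1/e<1.37$. For bounded degrees, convergence for $q>2d$ was proved by Borgs, Chayes, Kahn and Lov\'asz~\cite{BCKL}. The constant $1+1/e$ also arises from hard-core models in Yang's analysis~\cite{Y} of the Glauber dynamics for colorings.

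For $\xi>1$ and $\theta\in\mathbb R^V$, put
\[E(\theta)=\xi\,\frac{d+1}n\log I_G\left(\frac{e^\theta}{d+1}\right)-\langle\theta\rangle .\]
This function is convex, and
\begin{equation}\label{PhiE}
\Phi(G,\xi(d+1))/n=\min E+\log(d+1)-1.
\end{equation}
By Lemma~\ref{act}(a), the minimum is attained in the box
\[B=\{\theta:1/\xi\le e^{\theta_v}\le1/(\xi-1)\text{ for all }v\}.\]
For the inner product $\langle\theta\theta'\rangle$, the gradient is
\begin{equation}\label{grad}
\nabla E(\theta)(v)=\xi e^{\theta_v}y(e^\theta,v)-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{any}]
By Theorem~\ref{main}, Lemma~\ref{act}(c) and \eqref{PhiE}, it suffices to show that $\min_BE$ has a finite limit. Take $\Lambda=1/(\xi-1)$, which is less than $e$.

Fix $R$. Let $\theta^0=-\log\xi$, and let $\theta^{j+1}$ be the projection of $\theta^j-R^{-1/2}\nabla E(\theta^j)$ onto $B$. The diameter of $B$ and the norm of $\nabla E$ on $B$ are bounded by a constant $K=K(\xi)$. If $\theta^*\in B$ is a minimizer, then convexity gives
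\[\|\theta^{j+1}-\theta^*\|^2\le\|\theta^j-\theta^*\|^2-2R^{-1/2}\bigl(E(\theta^j)-E(\theta^*)\bigr)+K^2/R.\]
Summing over $j<R$, we see that $\min_{j<R}E(\theta^j)$ is within $K^2R^{-1/2}$ of $\min_BE$, for all admissible pairs. So it suffices to show that $E(\theta^j)$ converges for fixed $R$ and $j$.

The projection truncates each coordinate separately. By \eqref{grad} and Lemmas~\ref{local}(a,b) and~\ref{decay}(a), induction shows that $\theta^j$ is a local parameter. For $x=e^{\theta^j}$, we have
\[E(\theta^j)=\xi\int_0^1\langle x\,y(sx,\cdot)\rangle\,\mathrm ds-\langle\theta^j\rangle .\]
This converges, by Lemma~\ref{local}(c) and bounded convergence.
\end{proof}

\subsection{The large essential girth case}

\begin{Th}\label{girth}
Let $(G_k,d_k)$ have large essential girth, with $d_k\to\infty$ and $t(K_2,G_k,d_k)\to\alpha$. Let $q_k\ge\Delta(G_k)+1$ be integers with $q_k/d_k\to\xi\in[1,\infty)$. Then
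\[\frac{\sqrt[n_k]{\ch(G_k,q_k)}}{q_k}\to\exp\left(-\frac\alpha{2\xi}\right).\]
\end{Th}

This is the formula of \cite[Theorem~3.2]{F}, which assumes $|\xi|\ge8$. Its analog for bounded degree and large girth is due to Bandyopadhyay and Gamarnik~\cite{BG}. For triangle-free graphs, the lower bound follows from the work of Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK}.

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{act}(c), the case $\xi=1$ follows from the case $\xi>1$. So let $\xi>1$. By the same two results and \eqref{PhiE}, we must show that
\begin{equation}\label{goal}
\min E\to1+\log\xi-\frac\alpha{2\xi}.
\end{equation}
Take $\Lambda=e^{1/\xi}/\xi<e$. Let $\kappa_v=|N[v]|/(d+1)$, so that $\langle\kappa\rangle\to\alpha$. For $0\le\rho\le1/\xi$, put
\[x_v(\rho)=\rho e^{\rho\kappa_v}\in[0,\Lambda].\]
Substitution shows that $y_0(x(\rho),v)=e^{-\rho\kappa_v}$. By Lemma~\ref{decay}(b),
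\begin{align*}
\frac{d+1}n\log I_G\left(\frac{x(1/\xi)}{d+1}\right)
&=\int_0^{1/\xi}\left\langle(1+\rho\kappa)e^{\rho\kappa}\,y(x(\rho),\cdot)\right\rangle\mathrm d\rho\\
&\to\int_0^{1/\xi}(1+\rho\alpha)\,\mathrm d\rho=\frac1\xi+\frac\alpha{2\xi^2}.
\end{align*}
Let $\theta=\log x(1/\xi)$. Then $\langle\theta\rangle\to\alpha/\xi-\log\xi$, so $E(\theta)$ tends to the right hand side of \eqref{goal}. By \eqref{grad}, we have $\nabla E(\theta)=\xi e^\theta(y-y_0)(e^\theta,\cdot)$, whence $\langle|\nabla E(\theta)|\rangle\to0$. A minimizer $\theta^*\in B$ is at bounded distance from $\theta$ in the supremum norm. By convexity,
\[0\le E(\theta)-E(\theta^*)\le\langle|\nabla E(\theta)|\rangle\max_v|\theta_v-\theta^*_v|\to0.\qedhere\]
\end{proof}

\begin{Rem}\label{sharp}
The threshold $\xi=1$ is best possible. Let $G_k$ be the $k$-dimensional hypercube, with a disjoint $K_{k+1}$ added when $k$ is odd. Then $(G_k,k)$ is convergent and has large essential girth. If $q_k/k\to\xi\in(0,1)$, then $\ch(G_k,q_k)=0$ for large odd $k$, but $\ch(G_k,q_k)\ge\lfloor q_k/2\rfloor^{n_k}$ for even $k$.
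\end{Rem}

\section{Down to the maximum degree?}

Theorem~\ref{main} holds for all $q>\Delta$, but we have deduced convergence in this whole range only for dense sequences and for sequences of large essential girth.

\begin{Prob}
Does Theorem~\ref{any} hold for $1\le\xi\le1+1/e$, provided that $q_k>\Delta(G_k)$?
\end{Prob}

By \eqref{PhiE}, this is a question about a single hard-core model. Mizgerd's theorem~\cite{M}, that the Glauber dynamics mixes rapidly with $\Delta+2$ colors, makes an affirmative answer plausible.

\begin{Prob}
Can the error term in Theorem~\ref{main} be reduced to $O(nq^{-1}\log q)$, matching Example~\ref{clique}?
\end{Prob}

\end{document}
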